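# Folds as tests: a direct proof of the fixpoint lifting theorem for focused orthogonality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiore, Galal and Jafarrahmani proved that initial algebras and final coalgebras lift to focused orthogonality categories, and deduced that these categories model linear logic with fixpoints. We prove the lifting theorem in a few lines from the definitions, by testing the initial algebra against all of its folds. The proof uses no fibration, no fixed-point theorem, and not even Lambek's lemma. We also give a short proof of their more general fibrational statements. Finally, the same formula shows that finiteness spaces form a model of linear logic with fixpoints, which they left open.

## 1. Introduction

Let $U:\mathcal O\to\mathcal C$ be the forgetful functor of a focused orthogonality category, as defined by Hyland and Schalk [9]. An endofunctor $G$ of $\mathcal O$ *lifts* an endofunctor $F$ of $\mathcal C$ if $UG=FU$. The main theorem of Fiore, Galal and Jafarrahmani [6, Corollary 3.4] says that $F$ then has an initial algebra (or a final coalgebra) if and only if $G$ does. It follows that $\mathcal O$ inherits models of linear logic with fixpoints [6, Theorem 4.2]. This generalises the totality model of Ehrhard and Jafarrahmani [4].

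### Known proofs

- **Fiore, Galal and Jafarrahmani [6]** represent $\mathcal O$ as the Grothendieck category of an indexed complete lattice with existential quantification. They then apply two separately proved lifting theorems for fibrations, which rest on Lambek's lemma and Pataraia's fixed-point theorem.
- **De Lacroix, Chichery and Santocanale [2, §8]** describe the categories of algebras and coalgebras of a lifted functor fibre by fibre. They use the duality of sup-lattices to pass from coalgebras to algebras.
- **Hofmann and Nora [8, Theorem 2.5 and Corollary 2.6]**, improving on [7], show that a topological functor induces a topological functor between categories of coalgebras. Once $U$ is checked to be topological, the theorem follows from the general theory of such functors. This is the shortest earlier route I know.

These proofs share four steps:

1. Show that the fibres of $U$ are complete lattices, with inverse and direct images along arrows.
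2. Turn $G$ into a monotone operator on one fibre.
3. Construct an extremal fixed point of that operator.
4. Move an arbitrary (co)algebra into that fibre, and show that the result is a pre- or post-fixed point.

### What is new

The proof in §2 needs none of these steps. It defines the lifted object by one explicit formula, chosen so that the folds are morphisms by definition. The only thing left to check is that the structure map is a morphism, and this follows at once from the homomorphism equation.

Section 3 deduces the theorem on models. Section 4 covers the statements of [6] about general relational fibrations. The statements of Theorems 1–3 are due to [6]. The separate domain-theoretic results of [6, §5] are not treated here.

Theorem 4 and Corollary 5, on finiteness spaces, are new as far as I know. There the forgetful functor is not a fibration, so step 1 of the earlier proofs fails.

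The formula draws on two old ideas. One is the impredicative encoding $\mu F=\forall D.\,(FD\to D)\to D$ of System F. The other is the use of the initial structure for a large family of maps, as in Wyler's taut lift theorem (see [1, §21]). No result about either is used.

## 2. The lifting theorem

Fix a locally small category $\mathcal C$, objects $s,t$, and a *pole* $\Pi\subseteq\mathcal C(s,t)$. For $X\subseteq\mathcal C(s,c)$ and $V\subseteq\mathcal C(c,t)$, put
$$X^\perp=\{v: vx\in\Pi\text{ for all }x\in X\},\qquad V^\perp=\{x: vx\in\Pi\text{ for all }v\in V\}.$$

An object $A$ of $\mathcal O=\mathcal O_\Pi(\mathcal C)$ consists of an object $|A|$ of $\mathcal C$, a set $P(A)\subseteq\mathcal C(s,|A|)$ of *programs*, and a set $T(A)\subseteq\mathcal C(|A|,t)$ of *tests*, with $P(A)=T(A)^\perp$ and $T(A)=P(A)^\perp$. Since $V^{\perp\perp\perp}=V^\perp$, every set of the form $V^\perp$ is the set of programs of an object.

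An arrow $f:|A|\to|B|$ of $\mathcal C$ is a *morphism* $A\to B$ if
$$vfx\in\Pi\quad\text{for all }x\in P(A),\ v\in T(B).$$
Equivalently, $fx\in P(B)$ for all $x\in P(A)$. So $\mathcal O$ is the category of [6, Definition 3.1], with $UA=|A|$. The definition is symmetric: exchanging programs and tests identifies $\mathcal O_\Pi(\mathcal C)^{\rm op}$ with $\mathcal O_\Pi(\mathcal C^{\rm op})$.

**Theorem 1.** *Let $G:\mathcal O\to\mathcal O$ lift $F:\mathcal C\to\mathcal C$. Every initial $F$-algebra underlies an initial $G$-algebra, and the $F$-algebra underlying an initial $G$-algebra is initial. The same holds for final coalgebras.*

**Proof.** Let $\alpha:Fa\to a$ be initial. For each $G$-algebra $\delta:GD\to D$, let $h_D:a\to|D|$ be its *fold*, the unique arrow of $\mathcal C$ with
$$h_D\,\alpha=\delta\circ Fh_D.\tag{1}$$
Define an object $A$ over $a$ by
$$P(A)=\{\,v\,h_D\ :\ (D,\delta)\text{ a }G\text{-algebra},\ v\in T(D)\,\}^\perp.\tag{2}$$
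(The braces describe a subset of $\mathcal C(a,t)$, so there is no size problem.)

By (2), each $h_D$ is a morphism $A\to D$. Hence $h_D\alpha=\delta\circ Gh_D$ is a morphism $GA\to D$. So for $x\in P(GA)$ we have $vh_D\alpha x\in\Pi$ for all $(D,\delta)$ and all $v\in T(D)$. By (2), this says that $\alpha x\in P(A)$. Thus $(A,\alpha)$ is a $G$-algebra. It is initial, because $h_D$ is a morphism and is the only solution of (1).

Conversely, let $(A,\alpha)$ be an initial $G$-algebra and let $\delta:Fd\to d$ be an $F$-algebra. Let $D$ be the object over $d$ with $P(D)=\varnothing^\perp=\mathcal C(s,d)$. Every arrow into $d$ is a morphism into $D$. So $(D,\delta)$ is a $G$-algebra, and the $F$-homomorphisms $(|A|,\alpha)\to(d,\delta)$ are exactly the $G$-homomorphisms $(A,\alpha)\to(D,\delta)$. There is exactly one of these.

For final coalgebras, apply the above to $\mathcal C^{\rm op}$. ∎

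Explicitly, a final $F$-coalgebra lifts to the object $Z$ with
$$T(Z)=\{\,k_D\,x\ :\ (D,\gamma)\text{ a }G\text{-coalgebra},\ x\in P(D)\,\}^\perp,$$
where the *unfold* $k_D$ is the unique homomorphism from $(|D|,\gamma)$ to the final $F$-coalgebra.

## 3. Models of linear logic with fixpoints

We recall the definition from [6, §4.1]. Write $\mathcal L^+=\mathcal L$ and $\mathcal L^-=\mathcal L^{\rm op}$. For a list $\sigma$ of signs, write $\mathcal L^\sigma$ for the corresponding product. A *clone* on $\mathcal L$ is a class of functors $\mathcal L^\sigma\to\mathcal L^\epsilon$ that contains the projections and is closed under substitution.

A model $\mathcal L$ of classical or intuitionistic linear logic is a *model with fixpoints* if it has a clone $\mathcal F$ with two properties:

- $\mathcal F$ contains the interpretations of the types of linear logic.
- For every $F:\mathcal L^\sigma\times\mathcal L^\epsilon\to\mathcal L^\epsilon$ in $\mathcal F$, each $F(b,-)$ has an initial algebra $(\mu F(b),\alpha_b)$ and a final coalgebra on an object $\nu F(b)$, and the induced functors $\mu F$ and $\nu F$ belong to $\mathcal F$.

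Here, for $g:b\to b'$, the arrow $\mu F(g)$ is the unique $h$ with
$$h\,\alpha_b=\alpha_{b'}\circ F(g,h).\tag{3}$$
The arrow $\nu F(g)$ is defined dually.

As in [6], the structure that does not involve fixpoints comes from a theorem of Hyland and Schalk [9], quoted as [6, Theorem 4.1]. Let $\mathcal L$ be a model of classical linear logic with a distributive law $\mathcal L(1,-)\to\mathcal L(1,!-)$ in their sense, and let $\Pi\subseteq\mathcal L(1,\bot)$. Their theorem states:

> (HS) $\mathcal O_\Pi(\mathcal L)$ is a model of linear logic, and $U$ preserves the structure strictly.

We use only this conclusion, so the intuitionistic version is covered as well.

**Theorem 2.** *If $\mathcal L$ is a model with fixpoints and (HS) holds, then $\mathcal O=\mathcal O_\Pi(\mathcal L)$ is a model with fixpoints, and $U$ preserves the structure strictly.*

**Proof.** Let $\mathcal G$ consist of all functors $G:\mathcal O^\sigma\to\mathcal O^\epsilon$ with $UG=FU$ for some $F\in\mathcal F$, where $U$ acts componentwise. This $F$ is determined by $G$, since $U$ is surjective on arrows. Projections lift projections and composites lift composites, so $\mathcal G$ is a clone. By (HS), it contains the interpretations of the types.

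Let $G:\mathcal O^\sigma\times\mathcal O^\epsilon\to\mathcal O^\epsilon$ lift $F\in\mathcal F$. For each $B$, the functor $G(B,-)$ lifts $F(UB,-)$. Theorem 1 gives it an initial algebra $\mu G(B)$ lying over $(\mu F(UB),\alpha_{UB})$. Applying $U$ to equation (3) for $\mu G(g)$ gives equation (3) for $\mu F(Ug)$. Hence $U\circ\mu G=\mu F\circ U$. This shows both that $\mu G\in\mathcal G$ and that $U$ preserves $\mu$ strictly. The case of $\nu$ is dual. ∎

This completes the proof of the main results of [6] on focused orthogonality. The next two sections are not needed for them.

## 4. General relational fibrations

In [6], Theorem 1 is derived from more general statements: Theorem 2.6 and Corollaries 2.8 and 2.12 there. We prove these too.

Let $R:\mathcal C^{\rm op}\to\mathbf{Poset}$ be a functor, and write $f^*=R(f)$. Its Grothendieck category has objects $(c,X)$ with $X\in R(c)$. An arrow $f:c\to d$ is a morphism $(c,X)\to(d,Y)$ if $X\le f^*Y$. Let $G$ be an endofunctor of this category that lifts $F$, and write $G(c,X)=(Fc,G_cX)$. Each $G_c$ is monotone, as one sees by applying $G$ to $\mathrm{id}:(c,X)\to(c,X')$ for $X\le X'$.

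An *ipo* is a poset with a least element and directed joins. From here on we use Lambek's lemma: initial algebras and final coalgebras are invertible.

**Theorem 3.**

(a) *Let $\alpha:Fa\to a$ be initial, and put $\Phi=(\alpha^{-1})^*G_a$. If $\Phi$ has a least pre-fixed point $X$, then $((a,X),\alpha)$ is an initial $G$-algebra. If $R(a)$ is an ipo, then $\alpha$ lifts to an initial $G$-algebra.*

(b) *Suppose every $f^*$ has a left adjoint $\exists_f$. Let $\zeta:z\to Fz$ be final, and put $\Psi=\zeta^*G_z$. If $\Psi$ has a greatest post-fixed point $X$, then $((z,X),\zeta)$ is a final $G$-coalgebra. If $R(z)^{\rm op}$ is an ipo, then $\zeta$ lifts to a final $G$-coalgebra.*

When $\mathcal C$ is the terminal category, the ipo statement is Pataraia's theorem [10]. So a fixed-point argument cannot be avoided at this level of generality. The third paragraph of the proof is Pataraia's argument, given in full.

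**Proof.** (a) The arrow $\alpha$ is an isomorphism $G(a,X)\to(a,\Phi X)$. So it is a $G$-algebra structure on $(a,X)$ exactly when $\Phi X\le X$. For a $G$-algebra $(D,\delta)$ with $D=(d,Y)$, let
$$S_D=\{X: h_D\text{ is a morphism }(a,X)\to D\}=\{X: X\le h_D^*Y\},$$
and let $S=\bigcap_DS_D$. By uniqueness of folds, any pre-fixed point in $S$ gives an initial $G$-algebra.

Each $S_D$ is closed under $\Phi$, because $h_D=\delta\circ Fh_D\circ\alpha^{-1}$. In particular, the greatest element of $S_D$ is pre-fixed. So a least pre-fixed point lies in $S$.

Now let $R(a)$ be an ipo with least element $0$. The set $Q=\{X\in S:X\le\Phi X\}$ contains $0$ and is closed under $\Phi$ and under directed joins. The monotone maps $f:Q\to Q$ with $f\ge\mathrm{id}$ form a directed set, since $f,g\le f\circ g$. Their pointwise join $m$ is such a map, and so is $\Phi\circ m$. Hence $\Phi\circ m\le m$, and $m(0)$ is a pre-fixed point in $S$.

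(b) For a $G$-coalgebra $(D,\gamma)$ with $D=(d,Y)$, use instead
$$S_D=\{X: k_D\text{ is a morphism }D\to(z,X)\}=\{X: X\ge\exists_{k_D}Y\}.$$
This set is closed under $\Psi$, because $k_D=\zeta^{-1}\circ Fk_D\circ\gamma$. The proof of (a) now applies with arrows and order reversed. ∎

For the last assertion of (b), the proof needs only that each $S_D$ contains the top element and is closed under codirected meets. This is the weaker hypothesis of [6, Lemma 2.13].

## 5. Finiteness spaces

Whether Ehrhard's finiteness spaces [3] model linear logic with fixpoints is left open in [6, Example 4.8]. Tasson and Vaux [11] had obtained least fixpoints for a subclass of formulas. We answer the question for the notion of model in §3.

For subsets $x,v$ of a set, write $x\perp v$ if $x\cap v$ is finite. A *finiteness space* $A$ is a set $|A|$ with two families of subsets satisfying $P(A)=T(A)^\perp$ and $T(A)=P(A)^\perp$. A morphism $A\to B$ of $\mathbf{Fin}$ is a relation $f\subseteq|A|\times|B|$ such that $f\cap(x\times v)$ is finite for all $x\in P(A)$ and $v\in T(B)$.

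Write $fx$ for the image of $x$ under $f$, and $vf$ for the preimage of $v$. The set $f\cap(x\times v)$ projects onto $x\cap vf$, with fibre $f\{p\}\cap v$ over $p$. Singletons are always programs. So $f$ is a morphism if and only if

1. $x\perp vf$ for all $x\in P(A)$ and $v\in T(B)$, and
2. $f\{p\}\in P(B)$ for all $p\in|A|$.

Condition 2 does not depend on the structure of $A$. It can fail: take $f=\{*\}\times\mathbb N$ and let $P(B)$ be the finite subsets of $\mathbb N$. Hence $\mathbf{Fin}\to\mathbf{Rel}$ is not a fibration.

Call a functor on $\mathbf{Rel}$ *locally continuous* if it preserves inclusions of relations and unions of increasing sequences of relations.

**Theorem 4.** *Let $G:\mathbf{Fin}\to\mathbf{Fin}$ lift a locally continuous functor $F:\mathbf{Rel}\to\mathbf{Rel}$. Then initial $F$-algebras lift to initial $G$-algebras, and final $F$-coalgebras lift to final $G$-coalgebras.*

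**Proof.** Let $\alpha:Fa\to a$ be initial. It is invertible in $\mathbf{Rel}$, so it is a bijection.

We first show that the fold $h_D$ of every $G$-algebra $(D,\delta)$ satisfies condition 2. Put $e_0=\varnothing$ and $e_{n+1}=\alpha\circ Fe_n\circ\alpha^{-1}$. By induction, $e_n\subseteq e_{n+1}\subseteq\mathrm{id}_a$. By local continuity, $\bigcup_ne_n$ is an endomorphism of the initial algebra, so it equals $\mathrm{id}_a$.

Each $h_De_n$ is a morphism $A_n\to D$ for some space $A_n$ on $a$. For $n=0$, any space will do. Given $A_n$, let $A_{n+1}$ be the copy of $GA_n$ along the bijection $\alpha$. Then, by (1),
$$h_De_{n+1}=\delta\circ G(h_De_n)\circ\alpha^{-1},$$
which is a composite of morphisms. Every $p\in a$ has $e_n\{p\}=\{p\}$ for some $n$, and then $h_D\{p\}=h_De_n\{p\}\in P(D)$. This proves condition 2.

Now define $A$ by formula (2). Each $h_D:A\to D$ satisfies condition 1 by definition, so it is a morphism. Hence so is $h_D\alpha=\delta\circ Gh_D:GA\to D$. For $x\in P(GA)$ and $v\in T(D)$ this gives $x\perp vh_D\alpha$. Since $\alpha$ is a bijection, $\alpha x\perp vh_D$. Therefore $\alpha x\in P(A)$.

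A bijection that sends programs to programs is a morphism, because $\alpha\cap(x\times v)$ is in bijection with $\alpha x\cap v$. So $(A,\alpha)$ is a $G$-algebra. It is initial by uniqueness of folds.

Transposing relations and exchanging programs with tests gives $\mathbf{Fin}^{\rm op}\cong\mathbf{Fin}$ over $\mathbf{Rel}^{\rm op}\cong\mathbf{Rel}$. Conjugating $F$ by transposition preserves local continuity. This gives the statement for final coalgebras. ∎

We combine this with two published facts.

- $\mathbf{Rel}$, with the finite-multiset exponential and the clone of locally continuous functors, is a model of classical linear logic with fixpoints ([5, Chapters 6–7]; see also [4]).
- $\mathbf{Fin}$ is a model of classical linear logic, and the forgetful functor to $\mathbf{Rel}$ preserves the structure strictly [3].

**Corollary 5.** *$\mathbf{Fin}$ is a model of classical linear logic with fixpoints, and $\mathbf{Fin}\to\mathbf{Rel}$ preserves the structure strictly.*

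**Proof.** The forgetful functor is surjective on arrows: every relation is a morphism from a space with only finite programs to a space with only finite tests. The proof of Theorem 2 now applies, with Theorem 4 in place of Theorem 1. ∎
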